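\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ghat}{\widehat{\mathfrak{g}}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[A short proof of Langlands duality]{A short proof of Langlands duality for Kirillov--Reshetikhin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frenkel and Hernandez showed that Kirillov--Reshetikhin modules over a quantum affine algebra, and their irreducible tensor products, have Langlands dual representations. Their proof builds an ``interpolating $(q,t)$-character'' by an algorithm and an induction on the rank. We write this character down directly, using an idempotent of the interpolating ring. The argument is the same in all non-simply laced types and applies to every simple module for which the duality is defined. We also show that, among the simple duals of a Kirillov--Reshetikhin module, the Kirillov--Reshetikhin ones are singled out by an inequality between ordinary characters.
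\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simple Lie algebra $\g$ with two root lengths. Transposing the Cartan matrix of its untwisted affinization $\ghat$ gives a twisted affine algebra ${}^L\ghat$, the Langlands dual of $\ghat$. The work of Frenkel and Reshetikhin on deformed $\mathcal W$-algebras and $q$-characters \cite{FR1,FR2} suggested a relation between the finite-dimensional representations of $U_q(\ghat)$ and those of $U_t({}^L\ghat)$.

After treating the analogous question in finite type \cite{FH1}, Frenkel and Hernandez made this relation precise in \cite{FH2}. They defined a ring $\K$ with two specializations $\Pi_q$ and $\Pi_t$. A module $V^L$ is \emph{Langlands dual} to $V$ if some element of $\K$, of a prescribed triangular form, specializes to the $q$-character of $V$ and to the twisted $t$-character of $V^L$. Their main theorem (\cite[Theorem 3.11]{FH2}, and Theorem 5.5 there for $G_2$) asserts that Kirillov--Reshetikhin (KR) modules and their irreducible tensor products have duals, and that the dual of a KR module is a KR module.

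The proof in \cite{FH2} is an induction on the rank. It starts from explicit computations in rank two, one of which has $133$ terms. It continues with an algorithm of Frenkel--Mukhin type, which must be shown to be consistent and to terminate. The output is then identified by means of the theorem that the character of a KR module has only one dominant monomial \cite{N,H1,H2}.

The purpose of this paper is to show that none of these steps is needed. The ring $\K$ contains an element $\alpha$ with $\Pi_q(\alpha)=1$ and $\Pi_t(\alpha)=0$, and its elements are determined by their two specializations. So one can lift the two characters separately, to $x$ and $y$ say, and take
$$\alpha x+(1-\alpha)y,$$
as in the Chinese remainder theorem. The result does not depend on the lifts. Each condition in the definition can therefore be checked with the lifts best suited to it. This proves the existence of a dual for every simple module for which the notion is defined, which is the existence part of \cite[Conjecture 3.10]{FH2}.

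The second assertion of the main theorem can be read in two ways. We prove that a KR module \emph{has} a KR dual. The stronger reading, that \emph{every} dual is KR, is false for the definition as printed (Section \ref{example}). We prove it for simple duals which satisfy the inequality \eqref{ineq} between ordinary characters. This inequality is treated in \cite{FH2} as a consequence of duality, but our example shows that it is not automatic. We therefore also prove that KR duals satisfy it, which is \cite[Theorem 2.3]{FH2}. That supplement relies on the fermionic formulas. The proof of the main theorem does not.

The framework is entirely that of \cite{FH2}, where it is already noted that $\alpha^2=\alpha$. Lemma \ref{spec} is a uniform version of computations made there, and we prove it in full. The monomial \eqref{krlift}, and the idea of recognizing a KR module by the terms just below the highest one, also come from that paper. We have not seen the idempotent used to construct the characters. Two later works are close to ours. Frenkel, Hernandez and Reshetikhin \cite{FHR} study a finer ring with five specializations, about which we claim nothing. Guo, Li and Wang \cite{GLW} take \eqref{ineq} as the definition of duality and prove it for snake modules of type $B$ by path combinatorics.

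Here is the plan. Section \ref{ordinary} states the results on ordinary characters. Section \ref{setting} contains the definitions and the main theorem (Theorem \ref{main}), which is proved in Section \ref{construction}. The inequality is established in Section \ref{fermionic}. In Section \ref{reverse} we apply the same argument to the duality in the opposite direction.

\section{Ordinary characters}\label{ordinary}

Let $(C_{i,j})_{i,j\in I}$ be the Cartan matrix of $\g$ and $r\in\{2,3\}$ its lacing number. We write $i\sim j$ if $C_{i,j}<0$. Put $r_i=r$ if the node $i$ is long, $r_i=1$ if it is short, and $r_i^\vee=r/r_i$. For $i\sim j$ we have $C_{i,j}=-r$ if $i$ is short and $j$ is long, and $C_{i,j}=-1$ otherwise.

The weight lattices of $\g$ and ${}^L\g$ are $P=\bigoplus\Z\omega_i$ and $P^L=\bigoplus\Z\check\omega_i$. The simple roots are $\alpha_j=\sum_iC_{i,j}\omega_i$ and $\check\alpha_j=\sum_iC_{j,i}\check\omega_i$. Let $P'=\bigoplus\Z r_i^\vee\omega_i$, and let $\Pi:P'\to P^L$ be the isomorphism $r_i^\vee\omega_i\mapsto\check\omega_i$. We have
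\begin{equation}\label{roots}
r_j^\vee C_{i,j}=r_i^\vee C_{j,i},\qquad\text{and hence}\qquad \Pi(r_j^\vee\alpha_j)=\check\alpha_j .
\end{equation}
We also write $\Pi$ for the linear map $\Z[P]\to\Z[P^L]$ which sends $e^\mu$ to $e^{\Pi(\mu)}$ if $\mu\in P'$ and to $0$ otherwise. Ordinary characters for $\g$ and ${}^L\g$ are denoted by $\chi$ and $\chi^L$. The irreducible ones of highest weight $\mu$ are $\chi(\mu)$ and $\chi^L(\mu)$. The sign $\succeq$ means coefficientwise inequality.

\begin{thm}[\cite{FH1}; see also \cite{Lit,McG}]\label{finite}
If $\mu\in P'$ is dominant, then $\Pi(\chi(\mu))\succeq\chi^L(\Pi(\mu))$.
\end{thm}

Let $q,t\in\mathbb C^\times$ be multiplicatively independent. The affine counterpart of Theorem \ref{finite} is the following statement, proved in Section \ref{fermionic}.

\begin{thm}\label{usual}
Let $V$ be a KR module over $U_q(\ghat)$ of highest weight $\lambda\in P'$, and $V^L$ a KR module over $U_t({}^L\ghat)$ of highest weight $\Pi(\lambda)$. Then
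\begin{equation}\label{ineq}
\Pi(\chi(V))\succeq\chi^L(V^L).
\end{equation}
\end{thm}

The inequality passes to tensor products, since $\Pi(fg)\succeq\Pi(f)\Pi(g)$ for $f,g\succeq0$. Neither theorem of this section is used in the proof of Theorem \ref{main}.

\section{The interpolating ring and the main theorem}\label{setting}

We treat $r=2$ and $r=3$ together. Put $\ep=e^{\pi\sqrt{-1}/r}$, $q_i=q^{r_i}$ and $t_i=t^{r_i^\vee}$. For any family $x_a$ indexed by a spectral parameter, we abbreviate
$$x_a^{[n]}=x_{aq^{1-n}}\,x_{aq^{3-n}}\cdots x_{aq^{n-1}}\qquad(n\text{ factors}).$$

\subsection{Background on $q$-characters, untwisted and twisted}

In the ring $\Y_q=\Z[Y_{i,a}^{\pm1}]_{i\in I,\,a\in q^\Z}$ set
$$A_{i,a}=Y_{i,aq_i^{-1}}Y_{i,aq_i}\prod_{j\sim i}\bigl(Y_{j,a}^{[-C_{j,i}]}\bigr)^{-1}.$$
Let $\Gamma=\ep^\Z t^\Z$ and $\Gamma_i=\{c^{r_i^\vee}\mid c\in\Gamma\}$. Note that $-1\in\Gamma_i$. In the ring $\Y_t^L=\Z[Z_{i,b}^{\pm1}]_{i\in I,\,b\in\Gamma_i}$ set
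$$B_{i,b}=Z_{i,bt_i^{-1}}Z_{i,bt_i}\prod_{j\sim i}N_{i,j}(b)^{-1},\qquad
N_{i,j}(b)=\begin{cases}Z_{j,b}&r_i=r_j,\\ Z_{j,b^r}& i\text{ long, }j\text{ short},\\ \prod_{c^r=b}Z_{j,c}& i\text{ short, }j\text{ long}.\end{cases}$$
For each $i\in I$ we have subrings
$$\K_{i,q}=\Z\bigl[Y_{j,a}^{\pm1},\,Y_{i,a}(1+A_{i,aq_i}^{-1})\bigr],\qquad
\K_{i,t}^L=\Z\bigl[Z_{j,c}^{\pm1},\,Z_{i,b}(1+B_{i,bt_i}^{-1})\bigr],$$
where $j\neq i$ and the spectral parameters take all allowed values.

The $q$-character $\chi_q$ \cite{FR2} and the twisted $t$-character $\chi_t^L$ \cite{H2} are ring homomorphisms on the Grothendieck rings of finite-dimensional modules over $U_q(\ghat)$ and $U_t({}^L\ghat)$. As in \cite{FH2}, we consider only modules whose characters lie in $\Y_q$ and $\Y_t^L$. The substitutions $Y_{i,a}\mapsto e^{\omega_i}$ and $Z_{i,b}\mapsto e^{\check\omega_i}$ give back $\chi$ and $\chi^L$.

A monomial is \emph{dominant} if it has no negative exponent. The simple modules $L(m)$ are indexed by their highest monomials $m$, which are all the dominant monomials \cite{CP2,CP3}. The module $L(m)$ is a \emph{KR module} if $m=\prod_{s=0}^{k-1}Y_{i,aq_i^{2s}}$ or $m=\prod_{s=0}^{k-1}Z_{i,bt_i^{2s}}$ with $k\geq1$. It is \emph{fundamental} if $k=1$.

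We need two standard facts. Each concerns one algebra at a time.

\begin{thm}[\cite{FM,H2}]\label{image}
For every $i\in I$, the image of $\chi_q$ is contained in $\K_{i,q}$, and the image of $\chi_t^L$ is contained in $\K^L_{i,t}$.
\end{thm}

\begin{lem}\label{tri}
For a dominant monomial $m$ in $\Y_q$, respectively in $\Y_t^L$, we have $\chi_q(L(m))\in m\,\Z[A_{i,a}^{-1}]$, respectively $\chi_t^L(L(m))\in m\,\Z[B_{i,b}^{-1}]$.
\end{lem}

\begin{proof}
The first statement is \cite[Theorem 4.1]{FM}. We recall the usual argument for the second. The module $L(m)$ is a subquotient of the tensor product of the fundamental modules attached to the factors of $m$ \cite{CP3}, so we may assume it is fundamental. Then $m$ is the only dominant monomial of $f=\chi_t^L(L(m))$ \cite{H2}.

Write $u<v$ if $u/v$ is a non-empty product of monomials $B_{j,b}^{-1}$. It is enough to show that each non-dominant monomial $u$ of $f$ is smaller than another monomial of $f$. Suppose $u$ has a negative exponent at the node $i$. By Theorem \ref{image}, $f=\sum c_vE_v$. Here $v$ runs over monomials with no negative exponent at $i$, and $E_v$ is the product of generators of $\K_{i,t}^L$ which equals $v$ plus smaller monomials. Some $v>u$ has $c_v\neq0$, and a maximal such $v$ occurs in $f$ with coefficient $c_v$.
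\end{proof}

\subsection{The ring and its subrings}

The definitions below are those of \cite[Sections 3.2, 3.3 and 5.1]{FH2}. Let $\CC=q^\Z t^\Z$ and $\R=\Z[Y_{i,a}^{\pm1},\alpha]_{i\in I,\,a\in\CC}$. For $a=q^kt^l$ put $\bar a=\ep^kt^l$. Define ring homomorphisms on $\R$ by
$$\Pi_q:\ \alpha\mapsto1,\quad Y_{i,q^kt^l}\mapsto Y_{i,q^k};\qquad\qquad \Pi_t:\ \alpha\mapsto0,\quad Y_{i,a}\mapsto Y_{i,\bar a}.$$
(In \cite{FH2}, $\alpha$ stands for a rational function of $q,t$ which takes these two values at $t=1$ and at $q=\ep$. It is called $\beta$ when $r=3$.)

Let $\phi:I\to\{0,1\}$ be the function which takes different values at adjacent nodes and equals $1$ at the short end of the multiple edge. We regard $\Y_t^L$ as a subring of $\Pi_t(\R)$ by means of
\begin{equation}\label{ident}
Z_{i,b}=\prod_{c\,:\ c^{r_i^\vee}=(-1)^{\phi(i)}b}Y_{i,c}.
\end{equation}
Distinct variables $Z_{i,b}$ involve disjoint sets of variables $Y_{i,c}$. Now put\footnote{In \cite{FH2} the generators of $\Y_{q,t}$ are listed as $W_{i,a}^{\pm1}$, $\alpha Y_{i,a}^{\pm1}$, $\alpha$. This gives the same quotient $\wt\Y_{q,t}$, because $\alpha^2-\alpha$ lies in both kernels.}
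$$W_{i,a}=Y_{i,a}^{[r_i^\vee]},\qquad \Y_{q,t}=\Z[W_{i,a}^{\pm1}]+\alpha\R,\qquad
\wt\Y_{q,t}=\Y_{q,t}/(\operatorname{Ker}\Pi_q\cap\operatorname{Ker}\Pi_t),$$
the kernels being taken in $\Y_{q,t}$. The interpolating root monomials are
$$\wt A_{i,a}=Y_{i,a(q_it)^{-1}}Y_{i,aq_it}\prod_{j\sim i}\bigl(Y_{j,a}^{[-C_{j,i}]}\bigr)^{-1},\qquad\text{and we set}\qquad D_{i,a}=\wt A_{i,aq_it}^{\,[r_i^\vee]}.$$
The subring $\K_{i,q,t}\subset\Y_{q,t}$ is generated by $\alpha$ and by the elements
\begin{gather}
\alpha Y_{j,a}^{\pm1},\qquad \alpha Y_{i,a}\bigl(1+\wt A_{i,aq_it}^{-1}\bigr),\label{genq}\\
W_{j,a}^{\pm1},\qquad W_{i,a}\bigl(1+\alpha R_{i,a}+D_{i,a}^{-1}\bigr),\label{gent}
\end{gather}
for $j\neq i$ and $a\in\CC$. The term $R_{i,a}$ will play no role. It is $0$ for long $i$. For short $i$ it is $\wt A_{i,aq^2t}^{-1}$ if $r=2$, and $\wt A_{i,aq^3t}^{-1}(1+\wt A_{i,aqt}^{-1})$ if $r=3$. Finally, $\K$ is the intersection of the images of the $\K_{i,q,t}$ in $\wt\Y_{q,t}$.

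\subsection{The main theorem}

Let $\Y_q'=\Z[W_{i,a}^{\pm1}]_{i\in I,\,a\in q^\Z}\subset\Y_q$. Duality is defined for simple modules whose highest monomial lies in this subring.

\begin{defi}[{\cite[Section 3.4]{FH2}}]\label{dual}
Let $M\in\Y_q'$ be a dominant monomial and $V=L(M)$. A $U_t({}^L\ghat)$-module $V^L$ is \emph{Langlands dual} to $V$ if
$$\Pi_q(\wt\chi)=\chi_q(V)\quad\text{and}\quad\Pi_t(\wt\chi)=\chi_t^L(V^L)$$
for some $\wt\chi\in\K\cap\wt M\,\Z[\wt A_{i,a}^{-1},\alpha]$, where $\wt M\in\wt\Y_{q,t}\setminus\alpha\wt\Y_{q,t}$ is a dominant monomial. The element $\wt\chi$ is called an \emph{interpolating $(q,t)$-character}.
\end{defi}

\begin{thm}\label{main}
Let $V$ be a simple $U_q(\ghat)$-module with highest monomial in $\Y_q'$, for instance a KR module or an irreducible tensor product of KR modules with this property. Let $\lambda$ be its highest weight.
\begin{enumerate}
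\item[(a)] $V$ has a simple Langlands dual of highest weight $\Pi(\lambda)$.
\item[(b)] If $V$ is a KR module, this dual can be chosen to be a KR module. If $V$ is a tensor product of KR modules with highest monomials in $\Y_q'$, then the tensor product of these KR duals is Langlands dual to $V$.
\item[(c)] If $V$ is a KR module, then every simple module $V^L$ of highest weight $\Pi(\lambda)$ which satisfies \eqref{ineq} is a KR module.
\end{enumerate}
\end{thm}

By Theorem \ref{usual}, the hypothesis \eqref{ineq} in (c) is necessary as well as sufficient.

\section{Construction of interpolating $(q,t)$-characters}\label{construction}

\subsection{Specializing the generators}

Clearly $\Pi_q(\wt A_{i,q^kt^l})=A_{i,q^k}$. For $\Pi_t$ we have to keep track of signs. Define a surjective map $b_i:\CC\to\Gamma_i$ by
$$b_i(a)=(-1)^{\phi(i)+1}(-\bar a)^{r_i^\vee}.$$

\begin{lem}\label{spec}
Let $a\in\CC$ and $b=b_i(a)$. Then
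\begin{equation}\label{D}
D_{i,a}=W_{i,a}W_{i,aq_i^2t^2}\prod_{j\sim i}\bigl(W_{j,aq_it}^{[-C_{i,j}]}\bigr)^{-1},
\end{equation}
and we have $\Pi_t(W_{i,a})=Z_{i,b}$ and $\Pi_t(D_{i,a})=B_{i,bt_i}$.
\end{lem}

\begin{proof}
Put $a'=aq_it$. A neighbor $j$ of $i$ contributes to $D_{i,a}^{-1}$ the factor $Y_{j,a'}$ if both nodes are long, and $Y_{j,a'}^{[r]}$ otherwise. This factor is $W_{j,a'}^{[r]}$ if $i$ is short and $j$ is long, and $W_{j,a'}$ in the other cases. This proves \eqref{D}.

Since $\ep^r=-1$ and $\ep^2$ is a primitive $r$-th root of unity, the numbers $\bar a\ep^{1-r},\bar a\ep^{3-r},\dots,\bar a\ep^{r-1}$ are the solutions of $c^r=-(-\bar a)^r$. With \eqref{ident}, this gives $\Pi_t(W_{i,a})=Z_{i,b}$ for short $i$. For long $i$ the equality is immediate.

Next, $b_i(a')=-bt_i$, and so $b_i(aq_i^2t^2)=bt_i^2$. It remains to see that $\Pi_t$ sends $W_{j,a'}^{[-C_{i,j}]}$ to $N_{i,j}(bt_i)$.
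\begin{itemize}
\item If $r_i=r_j$, then $b_j(a')=-b_i(a')=bt_i$, because $\phi(i)\neq\phi(j)$.
\item If $i$ is long and $j$ is short, then $\phi(i)=0$ and $\phi(j)=1$. So $b=\bar a$ and $b_j(a')=(\bar at)^r=(bt_i)^r$.
\item If $i$ is short and $j$ is long, then $\phi(i)=1$ and $\phi(j)=0$. So $b=(-\bar a)^r$, and we get the product of the $Y_{j,c}=Z_{j,c}$ with $c^r=-(-\bar a\ep t)^r=bt_i$.\qedhere
\end{itemize}
\end{proof}

Thus $\Pi_q$ maps the elements \eqref{genq} onto the generators of $\K_{i,q}$, and $\Pi_t$ maps the elements \eqref{gent} onto the generators of $\K_{i,t}^L$. Consequently
\begin{equation}\label{onto}
\K_{i,q}\subset\Pi_q(\K_{i,q,t}),\qquad \K_{i,t}^L\subset\Pi_t(\K_{i,q,t}).
\end{equation}

\subsection{Gluing two characters}

Let $M\in\Y_q'$ be a dominant monomial of weight $\lambda$. A \emph{lift} of $M$ is a Laurent monomial $\wt M$ in the $W_{i,a}$, $a\in\CC$, which is dominant as a monomial in the $Y_{i,a}$ and satisfies $\Pi_q(\wt M)=M$. For example, $M$ is a lift of itself.

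By Lemma \ref{spec}, $M^L=\Pi_t(\wt M)$ is a monomial in $\Y_t^L$ of weight $\Pi(\lambda)$. It has no negative exponent in the $Y_{i,c}$, so it is dominant by \eqref{ident}. Since $M^L\neq0$ and $\Pi_t(\alpha)=0$, the class of $\wt M$ is not in $\alpha\wt\Y_{q,t}$.

\begin{prop}\label{glue}
Let $\wt M$ be a lift of $M$. Every module $V^L$ such that $\chi_t^L(V^L)\in M^L\,\Z[B_{i,b}^{-1}]$ is Langlands dual to $V=L(M)$.
\end{prop}

\begin{proof}
By Lemmas \ref{tri} and \ref{spec}, there are $f\in\Z[\wt A_{i,a}^{-1}]$ and $g\in\Z[D_{i,a}^{-1}]$ such that $\Pi_q(\wt Mf)=\chi_q(V)$ and $\Pi_t(\wt Mg)=\chi_t^L(V^L)$. Set
\begin{equation}\label{formula}
\wt\chi=\wt M\bigl(\alpha f+(1-\alpha)g\bigr)\in\wt M\,\Z[\wt A_{i,a}^{-1},\alpha].
\end{equation}
By \eqref{D}, $\wt Mg$ lies in $\Z[W_{i,a}^{\pm1}]$, so $\wt\chi\in\Y_{q,t}$. Its two specializations are $\chi_q(V)$ and $\chi_t^L(V^L)$.

Now fix $i\in I$. By Theorem \ref{image} and \eqref{onto}, there are $x_i,y_i\in\K_{i,q,t}$ such that $\Pi_q(x_i)=\chi_q(V)$ and $\Pi_t(y_i)=\chi_t^L(V^L)$. The element $\alpha x_i+(1-\alpha)y_i$ belongs to $\K_{i,q,t}$ and has the same two specializations as $\wt\chi$. The two are therefore equal in $\wt\Y_{q,t}$. As $i$ was arbitrary, the class of $\wt\chi$ lies in $\K$.
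\end{proof}

\subsection{Proof of Theorem \ref{main}}

(a) Choose any lift of the highest monomial $M$ of $V$. By Lemma \ref{tri}, Proposition \ref{glue} applies to $V^L=L(M^L)$.

\medskip

(b) If $V$ is a KR module, then $\lambda=kr_i^\vee\omega_i$ for some $i$ and $k\geq1$, because $\lambda\in P'$. Grouping consecutive factors, we have $M=\prod_{s=0}^{k-1}W_{i,aq^{2rs}}$ for some $a\in q^\Z$. Take the lift
\begin{equation}\label{krlift}
\wt M=\prod_{s=0}^{k-1}W_{i,a(q^{2r}t^2)^s}.
\end{equation}
Since $\ep^{2r}=1$, Lemma \ref{spec} gives $M^L=\prod_{s=0}^{k-1}Z_{i,bt_i^{2s}}$ with $b=b_i(a)$. So $L(M^L)$ is a KR module.

For a tensor product, take the product of the lifts \eqref{krlift} of the factors. The map $\chi_t^L$ is multiplicative, so by Lemma \ref{tri} the tensor product of the KR duals satisfies the hypothesis of Proposition \ref{glue}.

\medskip

(c) Let $\lambda=kr_i^\vee\omega_i$. Let $U_i$ be the quantum loop algebra of $\mathfrak{sl}_2$ attached to the node $i$. Its parameter is $q_i$ on the untwisted side and $t_i$ on the twisted side (see \cite{CP2,H2}; the type $A_{2n}^{(2)}$ does not occur). By \cite{CP1}, every finite-dimensional simple $U_i$-module is a tensor product of KR modules, and the KR modules of $U_i$ are irreducible over quantum $\mathfrak{sl}_2$.

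The sum of the weight spaces $V_{\lambda-n\alpha_i}$, $n\geq0$, is a simple $U_i$-module. Indeed, it is generated by the highest weight vector, and a vector in it which is killed by the raising operators of $U_i$ is killed by all raising operators. It is thus a KR module of $U_i$, and $\lambda-r_i^\vee\alpha_i$ has multiplicity one in $V$. By \eqref{roots} and \eqref{ineq}, the weight $k\check\omega_i-\check\alpha_i$ has multiplicity at most one in $V^L$.

The highest monomial $m$ of $V^L$ is dominant of weight $k\check\omega_i$, so it involves only the variables $Z_{i,b}$. The simple $U_i$-module with highest monomial $m$ is a quotient of the $U_i$-submodule of $V^L$ generated by the highest weight vector. If it is a tensor product of $n$ KR modules, then $k\check\omega_i-\check\alpha_i$ has multiplicity $n$ in it. Hence $n=1$, and $V^L$ is a KR module. \qed

\subsection{Comments}

The argument shows that $(\Pi_q,\Pi_t)$ identifies $\wt\Y_{q,t}$ with $\Y_q\times\Y_t^L$. In particular, for the lift \eqref{krlift}, formula \eqref{formula} gives the same element of $\K$ as the algorithm of \cite{FH2}, since both have the same specializations.

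If an interpolating character has a representative in $\Y_{q,t}$ with non-negative coefficients, then \eqref{ineq} follows by discarding the terms divisible by $\alpha$. The examples displayed in \cite{FH2} are of this kind. However, positivity is not part of Definition \ref{dual} or of the theorem of \cite{FH2}, and we do not prove it.

\subsection{An example}\label{example}

Let $i$ be a long node, and let $V$ be the KR module with highest monomial $M=Y_{i,1}Y_{i,q^{2r}}$. Put $b=(-1)^{\phi(i)}$. The lift \eqref{krlift} gives the KR dual $L(Z_{i,b}Z_{i,bt^2})$. The lift $\wt M=M$ gives a second simple dual, $L(Z_{i,b}^2)$. It has the same highest weight and is not a KR module. So the hypothesis \eqref{ineq} in Theorem \ref{main}(c) cannot be replaced by duality alone.

In type $C_2$, with $i=1$ long, this can be seen from the formulas of \cite[Section 3.5]{FH2}. Let $F_a\in\K$ be the five-term element given there, shifted to have highest monomial $Y_{1,a}$. Let $G\in\K$ be the eleven-term element, shifted to have highest monomial $Y_{2,q}Y_{2,q^3}$. The second interpolating character is
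$$F_1F_{q^4}-\alpha G.$$
By the $T$-system \cite{H1}, its image under $\Pi_q$ is $\chi_q(V)$, and $\dim V=25-11=14$. Its image under $\Pi_t$ is
$$\bigl(Z_{1,1}+Z_{1,t^2}^{-1}Z_{2,t^2}+Z_{2,t^6}^{-1}Z_{1,-t^2}+Z_{1,-t^4}^{-1}\bigr)^2.$$
This is the character of $L(Z_{1,1})^{\otimes2}$, which is simple because only one monomial is dominant. Its dimension is $16$, so \eqref{ineq} fails. The monomial $M\wt A_{1,q^2t}^{-1}$ occurs here with coefficient $1-\alpha$ and disappears under $\Pi_q$. The argument at the end of \cite[Section 4.3]{FH2} does not allow for this possibility.

\section{The inequality for ordinary characters}\label{fermionic}

\subsection{Fermionic formulas}

A \emph{configuration} is a finitely supported family $n=(n_{j,l})_{j\in I,\,l\geq1}$ of non-negative integers. For a KR module $V$ over $U_q(\ghat)$ of highest weight $k\omega_i$, and for real $x\geq0$, put
\begin{align*}
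\mu(n)&=k\omega_i-\sum_{h,l}l\,n_{h,l}\,\alpha_h,\\
p_j(n;x)&=\delta_{i,j}\min(x,k)-\sum_{h,l}C_{j,h}\min(xr_j/r_h,\,l)\,n_{h,l}.
\end{align*}
For a KR module $V^L$ over $U_t({}^L\ghat)$ of highest weight $k\check\omega_i$, put
\begin{align*}
\mu^L(n)&=k\check\omega_i-\sum_{h,l}l\,n_{h,l}\,\check\alpha_h,\\
p^L_j(n;x)&=\delta_{i,j}\min(x,k)-\sum_{h,l}C_{h,j}\min(x,l)\,n_{h,l}.
\end{align*}
Call $n$ \emph{admissible} for $V$ if $p_j(n;l)\geq0$ for all $j\in I$ and all integers $l\geq1$. Taking $l$ large shows that $\mu(n)$ is then dominant. Admissibility for $V^L$ is defined in the same way with $p^L_j$.

\begin{thm}\label{ferm}
We have
$$\chi(V)=\sum_{n\ \mathrm{admissible}}\ \prod_{j,l}\binom{p_j(n;l)+n_{j,l}}{n_{j,l}}\ \chi(\mu(n)).$$
The same formula, with $p_j^L$, $\mu^L$ and $\chi^L$, holds for $V^L$.
\end{thm}

These formulas were conjectured in this generality in \cite{HKOTY,HKOTT}. A version with signs follows from those papers and \cite{N,H1,H2}. Its equality with the positive sum above is the main theorem of \cite{DK} in the untwisted case, and \cite[Theorem 1.1]{Lin} in the twisted case.

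\subsection{Proof of Theorem \ref{usual}}

We stretch configurations, in the manner of the virtual rigged configurations of \cite{OSS}. Let $V$ and $V^L$ have highest weights $kr_i^\vee\omega_i$ and $k\check\omega_i$. Given $n$ admissible for $V^L$, define $n'$ by $n'_{j,r_j^\vee l}=n_{j,l}$, all other entries being zero. The map $n\mapsto n'$ is injective. By \eqref{roots},
$$\mu(n')\in P',\qquad \Pi(\mu(n'))=\mu^L(n),\qquad p_j(n';r_j^\vee x)=r_j^\vee\,p_j^L(n;x).$$
The function $p_j^L(n;x)$ vanishes at $0$ and is affine between consecutive integers. It is therefore non-negative for all $x\geq0$, and $n'$ is admissible for $V$. Moreover $p_j(n';r_j^\vee l)\geq p_j^L(n;l)$, so the product of binomial coefficients for $n'$ is at least the one for $n$.

Now apply $\Pi$ to the formula for $\chi(V)$, keep only the terms indexed by the configurations $n'$, and use Theorem \ref{finite} on each of them. What remains dominates the formula for $\chi^L(V^L)$. \qed

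\section{The opposite direction}\label{reverse}

In \cite[Section 6]{FH2} the roles of the two algebras are exchanged. One uses the ring $\R^L=\Z[z_{i,a}^{\pm1},\alpha^L]_{i\in I,\,a\in\CC}$, the monomials
$$X_{i,a}=z_{i,a}^{[r_i]},\qquad \wt B_{i,a}=z_{i,a(q_it)^{-1}}z_{i,aq_it}\prod_{j\sim i}\bigl(z_{j,a}^{[-C_{i,j}]}\bigr)^{-1},$$
and the subring $\Z[X_{i,a}^{\pm1}]+\alpha^L\R^L$. (The Cartan matrix in $\wt B_{i,a}$ is the transposed one, as in the computations and examples given there.) The specializations are
$$\Pi_t^L:\ \alpha^L\mapsto1,\quad z_{i,a}\mapsto Z_{i,b_i(aq^r)};\qquad \Pi_q^L:\ \alpha^L\R^L\to0,\quad X_{i,q^kt^l}\mapsto Y_{i,q^k}.$$
The subring attached to a node $i$ contains $\alpha^L$ and the elements
$$\alpha^Lz_{j,a}^{\pm1},\qquad X_{j,a}^{\pm1}\quad(j\neq i),\qquad \alpha^Lz_{i,a}\bigl(1+\wt B_{i,aq_it}^{-1}\bigr).$$
For each $a$ it also contains an element congruent to $X_{i,a}\bigl(1+(\wt B_{i,aq_it}^{\,[r_i]})^{-1}\bigr)$ modulo $\alpha^L\R^L$. One divides by the intersection of the two kernels and defines duality as in Definition \ref{dual}.

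\begin{thm}
Let $\wt M$ be a product of monomials $X_{i,a}$. Then $L(\Pi_q^L(\wt M))$ is Langlands dual to $L(\Pi_t^L(\wt M))$.
\end{thm}

\begin{proof}
By \eqref{D}, the substitution $z_{j,c}\mapsto W_{j,cq^r}$ turns $\wt B_{i,aq_it}$ into $D_{i,aq^r}$. So Lemma \ref{spec} gives $\Pi_t^L(\wt B_{i,aq_it})=B_{i,bt_i}$, where $\Pi_t^L(z_{i,a})=Z_{i,b}$. The check which proved \eqref{D}, with long and short nodes exchanged, shows that $\wt B_{i,a}^{\,[r_i]}$ is $\wt A_{i,a}$ with $Y$ replaced by $X$. So $\Pi_q^L(\wt B_{i,q^kt^l}^{\,[r_i]})=A_{i,q^k}$.

The two specializations of the subring at $i$ therefore contain $\K_{i,t}^L$ and $\K_{i,q}$. The proof of Proposition \ref{glue} now applies to $\wt M(\alpha^Lf+(1-\alpha^L)g)$. Here $f\in\Z[\wt B_{i,a}^{-1}]$ and $g\in\Z[(\wt B_{i,a}^{\,[r_i]})^{-1}]$ are chosen, by Lemma \ref{tri}, so that $\Pi_t^L(\wt Mf)$ and $\Pi_q^L(\wt Mg)$ are the characters of the two modules.
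\end{proof}

The monomials $\Pi_t^L(X_{i,a})$ are the $Z_{i,b}$ for short $i$ and the $\prod_{\zeta^r=1}Z_{i,\zeta b}$ for long $i$. Their products are exactly the highest monomials allowed in \cite[Theorem 6.9]{FH2}, so every simple module with such a highest monomial has a dual. The twisted KR modules, in the extended sense used there, are obtained from $\wt M=\prod_{s=0}^{k-1}X_{i,a(q_it)^{2s}}$. For this choice the dual $L(\Pi_q^L(\wt M))$ is a KR module over $U_q(\ghat)$.

\end{document}
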